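\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\loc}{{\rm loc}}
\newcommand{\qq}{\mathfrak q}

\title{Interpolative gap bounds by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35J70}
\keywords{Regularity, nonautonomous functionals, $(p,q)$-growth, Lavrentiev gap}

\begin{document}

\begin{abstract}
We give a short proof of the higher integrability theorem of De Filippis and Mingione for H\"older continuous minimizers of nonautonomous integrals with $(p,q)$-growth. We compare the minimizer with its own mollification, and use the remainder in Jensen's inequality to bound the gradient on its superlevel sets. No approximating problem, Euler--Lagrange system or fractional Sobolev space is involved. The same argument removes the hypothesis on the Lavrentiev gap and reaches the bound $q<p+\alpha/(1-\gamma)$ for every $p>1$.
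\end{abstract}

\maketitle

\section{Introduction}

This note is about the integrability of the gradient of minimizers of
\begin{equation}\label{genF}
\mathcal F(w,\Omega):=\int_\Omega F(x,Dw)\dx ,
\end{equation}
where $\Omega\subset\er^n$ is open, $w\colon\Omega\to\er^N$, $n\ge2$, $N\ge1$, and $F\colon\Omega\times\er^{N\times n}\to[0,\infty)$ is a Carath\'eodory function. Minimality is understood in the local sense.

\begin{definition}\label{defmin}
We call $u\in W^{1,1}_{\loc}(\Omega,\er^N)$ a minimizer of $\mathcal F$ when, on each open set $U\Subset\Omega$, its energy $\mathcal F(u,U)$ is finite and does not exceed $\mathcal F(w,U)$ for any $w\in u+W^{1,1}_0(U,\er^N)$.
\end{definition}

The integrands we consider have $(p,q)$-growth in the sense of Marcellini \cite{M1,M2}: they are bounded below by $|z|^p$ and above by $|z|^q+1$, up to constants. A minimizer then lies in $W^{1,p}_{\loc}$, and the first question is whether it lies in $W^{1,q}_{\loc}$. The model is the double phase integrand of Zhikov \cite{Z},
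\begin{equation}\label{dp}
F(x,z)=|z|^p+a(x)|z|^q,\qquad 0\le a(\cdot)\in C^{0,\alpha}(\Omega).
\end{equation}
For \eqref{dp} the answer is positive if $q/p\le1+\alpha/n$, and can be negative otherwise \cite{ELM,BCM}. Information on the minimizer itself widens the range. For bounded minimizers $q\le p+\alpha$ is enough \cite{CM}. For scalar $C^{0,\gamma}$-minimizers, Baroni, Colombo and Mingione \cite{BCM} obtained regularity when
\begin{equation}\label{gap}
q<q_*:=p+\frac{\alpha}{1-\gamma}.
\end{equation}
On the sharpness of this threshold, see \cite{BDS} and the discussion in \cite{DM21}.

De Filippis and Mingione \cite{DM21} showed that a bound of this kind gives $W^{1,q}$-regularity for general vectorial integrands, provided a suitable Lavrentiev gap vanishes. Their proof approximates $\mathcal F$ by mixed local/nonlocal functionals. Grimaldi and Ipocoana \cite{GI} later used the same scheme to treat Besov coefficients. Our purpose is to prove the theorem of \cite{DM21} by an elementary argument, which turns out to give a stronger statement.

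\subsection{Statements of the results}
We keep the assumptions of \cite{DM21}. The integrand is differentiable in $z$, the derivative $\partial_zF$ is a Carath\'eodory map, and
\begin{equation}\label{assF}
\left\{
\begin{array}{c}
\nu|z|^p\le F(x,z)\le L(|z|^q+1)\\[4pt]
\nu\big(|z_1|^2+|z_2|^2+\mu^2\big)^{\frac{p-2}{2}}|z_1-z_2|^2\le\big(\partial_zF(x,z_1)-\partial_zF(x,z_2)\big)\cdot(z_1-z_2)\\[4pt]
|\partial_zF(x,z)-\partial_zF(y,z)|\le L|x-y|^\alpha(|z|^{q-1}+1)
\end{array}\right.
\end{equation}
for all $x,y\in\Omega$ and $z,z_1,z_2\in\er^{N\times n}$. Here $1<p\le q$, $0\le\mu\le1$, $0<\alpha\le1$ and $0<\nu\le1\le L$. We also fix $\gamma\in(0,1)$ and write $[w]_{0,\gamma;B}$ for the $\gamma$-H\"older seminorm of $w$ on $B$.

\begin{theorem}\label{t1}
Let $u$ be a minimizer of \eqref{genF} under assumptions \eqref{assF} and \eqref{gap}. Let $B_r\Subset\Omega$ be a ball with $r\le1$, and suppose that $[u]_{0,\gamma;B_r}\le H$ for some $H>0$. Then, for every $\qq\in[q,q_*)$ and every concentric ball $B_\rr\Subset B_r$,
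\begin{equation}\label{main}
\int_{B_\rr}|Du|^{\qq}\dx\le c\left[\frac{(1+H)^{\alpha/(1-\gamma)}}{(r-\rr)^q}\right]^{k}\big(\mathcal F(u,B_r)+1\big),
\end{equation}
where $k:=2+\lfloor(q-p)/(q_*-q)\rfloor$ and $c\equiv c(n,p,q,\nu,L,\alpha,\gamma,\qq)$.
\end{theorem}

To state the result of \cite{DM21}, let $B\Subset\Omega$ be a ball. Denote by $\mathcal C_H(w,B)$ the set of sequences $\{w_j\}\subset W^{1,\infty}(B,\er^N)$ that converge weakly to $w$ in $W^{1,p}(B,\er^N)$ and satisfy $[w_j]_{0,\gamma;B}\le H$ for all $j$. When $\mathcal F(w,B)<\infty$, the Lavrentiev gap is
\begin{equation}\label{lav}
\mathcal L_{F,H}(w,B):=\inf_{\{w_j\}\in\mathcal C_H(w,B)}\ \liminf_{j\to\infty}\mathcal F(w_j,B)-\mathcal F(w,B),
\end{equation}
with the convention $\inf\emptyset=\infty$.

\begin{theorem}[{\cite[Theorem 1]{DM21}}]\label{t2}
Let $u$ be a minimizer of \eqref{genF} under assumptions \eqref{assF}, and let
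\begin{equation}\label{gapDM}
q\le\qq<p+\frac{\min\{\alpha,2\gamma\}}{\vartheta(1-\gamma)},\qquad \vartheta:=\max\{1,2/p\}.
\end{equation}
Suppose that $\mathcal L_{F,H}(u,B_r)=0$ for a ball $B_r\Subset\Omega$ with $r\le1$ and some $H>0$. Then, for every concentric ball $B_\rr\Subset B_r$,
\begin{equation}\label{ine}
\|Du\|_{L^{\qq}(B_\rr)}\le\frac{c}{(r-\rr)^{\kappa_1}}\Big([\mathcal F(u,B_r)]^{1/p}+H+1\Big)^{\kappa_2},
\end{equation}
where $c\equiv c(n,p,q,\nu,L,\alpha,\gamma,\qq)$ and $\kappa_1,\kappa_2$ depend only on $p,q,\alpha,\gamma,\qq$. If the gap vanishes on every ball compactly contained in $\Omega$, then $u\in W^{1,q}_{\loc}(\Omega,\er^N)$.
\end{theorem}

\begin{remark}
Theorem \ref{t2} follows at once from Theorem \ref{t1}; of the hypothesis on the gap we use only that it forces $[u]_{0,\gamma;B_r}\le H$. The range \eqref{gap} is strictly larger than \eqref{gapDM} when $p<2$ or $2\gamma<\alpha$. Theorem \ref{t1} also contains, on balls of radius at most one, Theorem 2 and Corollaries 1 and 2 of \cite{DM21}; for autonomous integrands one takes $\alpha=1$. We do not treat the variant in \cite[Section 4]{DM21}, which concerns autonomous integrands under additional bounds on $\partial_{zz}F$.
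\end{remark}

\subsection{Novelties and techniques}
The proof in \cite{DM21} constructs regular minimizers of penalized functionals and shows that they converge to $u$. It estimates finite differences in their local/nonlocal Euler--Lagrange systems, and concludes by a fractional Gagliardo--Nirenberg inequality and an absorption argument, treating $p\ge2$ and $p<2$ separately. We work with $u$ alone and use a single competitor at each scale.

In outline, given a level $\lambda$, we mollify $u$ at the scale $\eps\approx(H/\lambda)^{1/(1-\gamma)}$, so that $|Du_\eps|\le\lambda/2$. Wherever $|Du|>\lambda$, the gradient is then far from its averages. By strict convexity, mollification lowers the energy by a fixed multiple of $\int_{\{|Du|>\lambda\}}|Du|^p\dx$, up to errors caused by the dependence on $x$ and by a cut-off. Minimality does not allow the energy to drop, so this integral is bounded by the errors. These decay like a power of $\lambda$, which is higher integrability.

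Several ingredients are known. Trading powers of $|Du_\eps|$ for powers of $\eps$ is the usual way to exclude the Lavrentiev phenomenon \cite{Z,ELM}. With the bound $|Du_\eps|\lesssim\eps^{\gamma-1}$ it appears in \cite[Theorem 4]{BCM} and, for scalar integrands $F(x,|z|)$, in the recent work of H\"ast\"o and Ok \cite{HO}. These are the arguments closest to ours. They give approximation in energy and use the special form of the integrand; see also \cite{ELP,DL} for results under other structural conditions. Deducing regularity from energy comparisons at every scale, rather than from an equation, is an idea found in Savar\'e \cite{S} and in Kristensen and Mingione \cite{KM}. Cutting off by convex combinations, and splitting a function at a scale adapted to the level as in real interpolation, are classical devices.

What we add is the way Jensen's inequality is used. We take the supporting plane of $F(y,\cdot)$ at the averaged gradient $Du_\eps(x)$. Condition \eqref{assF}$_3$ is then needed only at this bounded argument, so no structure is required of $F$. Moreover, we keep the remainder, and it is the remainder that yields the regularity.

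\section{Preliminaries}

\subsection{Notation}
Balls denoted by $B_\sigma,B_\tau,\dots$ are concentric. Matrices carry the Frobenius norm, and $\mathbf 1_A$ is the indicator function of $A$. The letter $c$ stands for a constant larger than one that may change from line to line. Unless we say otherwise, it depends only on $n,p,q,\nu,L$.

We fix a radial function $0\le\phi\in C_0^\infty(B_1(0))$ with unit integral, and set $\phi_\eps(x):=\eps^{-n}\phi(x/\eps)$ and $v_\eps:=\phi_\eps*v$. For $\sigma+\eps\le\tau$ and $s\ge1$ we have the standard inequalities
\begin{equation}\label{mol1}
\|v_\eps\|_{L^s(B_\sigma)}\le\|v\|_{L^s(B_\tau)},\qquad
\|v_\eps-v\|_{L^s(B_\sigma)}\le\eps\|Dv\|_{L^s(B_\tau)}.
\end{equation}
Since $Dv_\eps(x)=\int(v(y)-v(x))\otimes D\phi_\eps(x-y)\dy$, we also have
\begin{equation}\label{mol2}
|Dv_\eps|+\frac{|v_\eps-v|}{\eps}\le c_0\,[v]_{0,\gamma;B_\tau}\,\eps^{\gamma-1}\quad\text{in }B_\sigma,\qquad c_0:=1+\|D\phi\|_{L^1}.
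\end{equation}

\subsection{A pointwise convexity inequality}
By \eqref{assF}$_2$, each $F(x,\cdot)$ is convex. We may assume that $F(x,0)$ does not depend on $x$. Indeed, the integrand $F(x,z)-F(x,0)+L$ lies between $F$ and $F+L$, has the same minimizers, and satisfies \eqref{assF} with $2L$ in place of $L$. The replacement affects \eqref{main} only through the constant $c$. With this normalization, integrating \eqref{assF}$_3$ along the segment from $0$ to $z$ gives
\begin{equation}\label{holF}
|F(x,z)-F(y,z)|\le L|x-y|^\alpha(|z|^{q-1}+1)|z|.
\end{equation}

\begin{lemma}\label{conv}
Let $x,y\in\Omega$, $\lambda\ge1$ and $z,\xi\in\er^{N\times n}$ with $|z|\le\lambda/2$. Then
\begin{align*}
\frac1c\,|\xi|^p\,\mathbf 1_{\{|\xi|>\lambda\}}&\le F(y,\xi)-F(x,z)-\partial_zF(x,z)\cdot(\xi-z)\\
&\qquad+c\,|x-y|^\alpha(1+|z|)^{q-1}(|\xi|+|z|).
\end{align*}
\end{lemma}

\begin{proof}
Put $z_t:=z+t(\xi-z)$. By \eqref{assF}$_2$,
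\begin{align*}
R&:=F(y,\xi)-F(y,z)-\partial_zF(y,z)\cdot(\xi-z)\\
&=\int_0^1\big(\partial_zF(y,z_t)-\partial_zF(y,z)\big)\cdot(\xi-z)\,{\rm d}t\\
&\ge\nu\int_0^1t\,\big(|z_t|^2+|z|^2+\mu^2\big)^{\frac{p-2}2}|\xi-z|^2\,{\rm d}t\ \ge0 .
\end{align*}
Suppose that $|\xi|>\lambda$, so that $|\xi|\ge2|z|$ and $|\xi|\ge\mu$. Then $|\xi-z|\ge|\xi|/2$, and for $1/2\le t\le1$ we have $|\xi|/4\le|z_t|\le|\xi|$, whence
\[
|\xi|^2/16\le|z_t|^2+|z|^2+\mu^2\le3|\xi|^2 .
\]
Thus $R\ge|\xi|^p/c$, whatever the sign of $p-2$. It remains to replace $F(y,z)$ and $\partial_zF(y,z)$ in $R$ by $F(x,z)$ and $\partial_zF(x,z)$. By \eqref{holF} and \eqref{assF}$_3$, this changes $R$ by at most $4L|x-y|^\alpha(1+|z|)^{q-1}(|\xi|+|z|)$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Steps 1--3 establish a decay estimate on the superlevel sets of $|Du|$. Step 4 derives Theorem \ref{t1} from it, and Step 5 gives Theorem \ref{t2}.

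\subsection{Step 1: Choice of parameters}
Let $u$ be as in Theorem \ref{t1}. We write
\[
f:=F(\cdot,Du),\qquad g:=1+|Du|,\qquad E_s(\tau):=\int_{B_\tau}(f+g^s)\dx .
\]
Fix radii $0<\sigma<\tau\le r$, an exponent $s\in[p,q]$ with $E_s(\tau)<\infty$, and a level $\lambda\ge4$. Define
\begin{equation}\label{par}
T:=|Du|^p\,\mathbf 1_{\{|Du|>\lambda\}},\qquad\delta:=\frac{\tau-\sigma}3,\qquad\eps:=\Big(\frac{4c_0H}{\lambda}\Big)^{\frac1{1-\gamma}} .
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_{B_\sigma}T\dx\le c\,\delta^{-q}\eps^\alpha\lambda^{q-s}E_s(\tau).
\end{equation}
If $\eps\ge\delta$ this is clear, since then $\delta^{-q}\eps^\alpha\lambda^{q-s}\ge1$, while $T\le g^s$. So let $\eps<\delta<1$. On the ball $B:=B_{\sigma+2\delta}$ consider
\[
m:=1+|Du_\eps|+\frac{|u_\eps-u|}{\eps}.
\]
By \eqref{mol2} and the choice of $\eps$, we have $m\le1+\lambda/4\le\lambda/2$. By \eqref{mol1} and $1+|Du_\eps|\le g_\eps$, the norms of $m$ and $g_\eps$ in $L^s(B)$ are at most $2\|g\|_{L^s(B_\tau)}$. Hence H\"older's inequality gives
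\begin{equation}\label{err}
\int_B\big(m^q+m^{q-1}g_\eps\big)\dx\le\lambda^{q-s}\int_B\big(m^s+m^{s-1}g_\eps\big)\dx\le c\,\lambda^{q-s}E_s(\tau).
\end{equation}
Finally, choose $\zeta\in C^1_0(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{\sigma+\delta}$ and $|D\zeta|\le2/\delta$, and put $\eta:=\zeta^q$.

\subsection{Step 2: Jensen's inequality with a remainder}
For $x\in B$, apply Lemma \ref{conv} with $z=Du_\eps(x)$ and $\xi=Du(y)$, multiply by $\phi_\eps(x-y)$, and integrate in $y$. The term containing $\partial_zF(x,z)$ disappears, because $z$ is the average of $\xi$. We are left with
\begin{equation}\label{jensen}
\frac1c\,T_\eps\le f_\eps-F(\cdot,Du_\eps)+c\,\eps^\alpha m^{q-1}g_\eps\qquad\text{in }B .
\end{equation}
Now multiply by $\eta$ and integrate. The function $\eta_\eps$ is nonnegative, equals one on $B_\sigma$, vanishes outside $B_\tau$, and satisfies $|\eta_\eps-\eta|\le c\eps/\delta$. As $\phi$ is even, Fubini's theorem yields
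\begin{gather*}
\int_B\eta T_\eps\dx=\int_{B_\tau}\eta_\eps T\dx\ge\int_{B_\sigma}T\dx,\\
\int_B\eta f_\eps\dx=\int_{B_\tau}\eta_\eps f\dx\le\int_B\eta f\dx+\frac{c\,\eps}{\delta}E_s(\tau).
\end{gather*}
Using \eqref{err} and $\eps\le\eps^\alpha$, we obtain
\begin{equation}\label{lower}
\frac1c\int_{B_\sigma}T\dx\le\int_B\eta\,\big[f-F(x,Du_\eps)\big]\dx+c\,\delta^{-1}\eps^\alpha\lambda^{q-s}E_s(\tau).
\end{equation}

\subsection{Step 3: Comparison with the mollification}
We test the minimality of $u$ in $B$ with $w:=u+\eta(u_\eps-u)$. Where $\zeta>0$, the gradient of $w$ is the convex combination
\[
Dw=(1-\eta)Du+\eta(1-\eps)Du_\eps+\eta\eps Z,\qquad Z:=Du_\eps+\frac{q\,(u_\eps-u)\otimes D\zeta}{\eps\,\zeta}.
\]
Since $\zeta|Z|\le2qm/\delta$, the upper bound in \eqref{assF}$_1$ gives
\[
\eta F(x,Z)\le L\big(\zeta^q|Z|^q+1\big)\le c\,\delta^{-q}m^q .
\]
As $F(x,\cdot)$ is convex and nonnegative, it follows that
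\[
F(x,Dw)\le(1-\eta)f+\eta F(x,Du_\eps)+c\,\eps\,\delta^{-q}m^q .
\]
This also holds where $\zeta=0$, since there $Dw=Du$. Integrate over $B$ and recall that $\int_Bf\dx$ is finite and at most $\mathcal F(w,B)$. By \eqref{err} we get
\begin{equation}\label{upper}
\int_B\eta\,\big[f-F(x,Du_\eps)\big]\dx\le c\,\eps\,\delta^{-q}\lambda^{q-s}E_s(\tau).
\end{equation}
Inequalities \eqref{lower} and \eqref{upper} prove \eqref{claim}.

\subsection{Step 4: Iteration and proof of Theorem \ref{t1}}
From now on, constants may also depend on $\alpha$ and $\gamma$. Let $d:=q_*-q$, which is positive by \eqref{gap}. Inserting the value of $\eps$ from \eqref{par} into \eqref{claim} gives
\begin{equation}\label{tail}
\int_{B_\sigma\cap\{|Du|>\lambda\}}|Du|^p\dx\le\frac{c\,H^{\alpha/(1-\gamma)}}{(\tau-\sigma)^q}\,\lambda^{p-s-d}\,E_s(\tau)\qquad\text{for all }\lambda\ge4 .
\end{equation}
For $t\ge p$, Tonelli's theorem shows that
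\[
\int_{B_\sigma}|Du|^t\dx\le4^{t-p}\int_{B_\sigma}|Du|^p\dx+(t-p)\int_4^\infty\lambda^{t-p-1}\int_{B_\sigma\cap\{|Du|>\lambda\}}|Du|^p\dx\,{\rm d}\lambda .
\]
By \eqref{tail}, the last integral converges when $t<s+d$. Therefore
\begin{equation}\label{step}
E_t(\sigma)\le\frac{c\,(1+H)^{\alpha/(1-\gamma)}}{(\tau-\sigma)^q}\,E_s(\tau)\qquad\text{whenever } p\le s\le q,\quad p\le t<s+d,
\end{equation}
with $c$ depending also on $s+d-t$.

We apply this $k$ times, with $k$ as in the statement. Set
\[
s_i:=p+\frac{i\,(q-p)}{k-1}\quad(0\le i\le k-1),\qquad s_k:=\qq,\qquad r_i:=r-\frac{i\,(r-\rr)}{k}\quad(0\le i\le k).
\]
We have $(q-p)/(k-1)<d$ and $\qq<q+d$. So, for each $i\le k-1$, inequality \eqref{step} applies with $(s,t,\tau,\sigma)=(s_i,s_{i+1},r_i,r_{i+1})$. The starting quantity is finite, since $E_p(r)\le c\,(\mathcal F(u,B_r)+1)$ by \eqref{assF}$_1$ and $r\le1$. Chaining the $k$ inequalities gives \eqref{main}. \qed

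\subsection{Step 5: Proof of Theorem \ref{t2}}
Since $\mathcal F(u,B_r)<\infty$ and $\mathcal L_{F,H}(u,B_r)=0$, there is a sequence $\{w_j\}\in\mathcal C_H(u,B_r)$. By Rellich's theorem a subsequence converges to $u$ almost everywhere, so $u$ has a representative with $[u]_{0,\gamma;B_r}\le H$. Condition \eqref{gapDM} implies $q\le\qq<q_*$, and hence Theorem \ref{t1} applies. As $\mathcal F(u,B_r)+1\le([\mathcal F(u,B_r)]^{1/p}+1)^p$, estimate \eqref{main} gives \eqref{ine} with
\[
\kappa_1=\frac{kq}{\qq},\qquad\kappa_2=\frac1{\qq}\Big(p+\frac{k\alpha}{1-\gamma}\Big).
\]
If the gap vanishes on every ball, then $u$ is continuous and $Du\in L^q_{\loc}$, which is the last assertion. \qed

\section{More on the limiting cases and the Lavrentiev gap}

We record three by-products of the proof.

\begin{remark}[The exponent $q_*$]
Under the assumptions of Theorem \ref{t1} we now know that $E_q(\tau)<\infty$ for $\tau<r$. Taking $s=q$ in \eqref{tail} gives
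\[
\sup_{\lambda\ge4}\ \lambda^{q_*}\big|B_\sigma\cap\{|Du|>\lambda\}\big|<\infty\qquad\text{for every }\sigma<r .
\]
Thus $Du$ belongs to the Marcinkiewicz space $L^{q_*,\infty}(B_\sigma)$.
\end{remark}

\begin{remark}[Bounded minimizers]
Steps 1--4 remain valid for $\gamma=0$, if $[u]_{0,0;B_r}$ is read as the essential oscillation of $u$. So, under \eqref{assF}, a locally bounded minimizer satisfies $Du\in L^{\qq}_{\loc}$ whenever $q\le\qq<p+\alpha$. Compare \cite{DM20}, where bounded minimizers are studied under a hypothesis on the Lavrentiev gap.
\end{remark}

\begin{remark}[Absence of the gap]
Inequality \eqref{jensen} does not use minimality. Assume \eqref{assF} and \eqref{gap}. Let $v\in W^{1,p}(B_R,\er^N)$, with $B_R\Subset\Omega$, be any map such that $\mathcal F(v,B_R)<\infty$ and $[v]_{0,\gamma;B_R}\le H$, and let $r<R$. For small $\eps$, take $\lambda=4c_0H\eps^{\gamma-1}$ and integrate \eqref{jensen}, written for $v$, over $B_r$. Estimating the last term as in \eqref{err} with $s=p$, we find
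\[
\mathcal F(v_\eps,B_r)\le\mathcal F(v,B_{r+\eps})+c\,H^{q-p}\,\eps^{\alpha-(1-\gamma)(q-p)}\int_{B_R}(1+|Dv|)^p\dx .
\]
The exponent of $\eps$ is positive by \eqref{gap}. Moreover, $[v_\eps]_{0,\gamma;B_r}\le H$ and $v_\eps\to v$ in $W^{1,p}(B_r)$. Hence $\mathcal L_{F,H}(v,B_r)\le0$, and weak lower semicontinuity gives $\mathcal L_{F,H}(v,B_r)=0$. The normalization of $F(x,0)$ does not alter \eqref{lav}. The hypothesis on the gap in Theorem \ref{t2} is therefore automatic as soon as $[u]_{0,\gamma}\le H$ on a slightly larger ball.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDS} A.~Kh. Balci, L. Diening, M. Surnachev, New examples on Lavrentiev gap using fractals. \emph{Calc. Var. PDE} 59 (2020), Paper No. 180.

\bibitem{BCM} P. Baroni, M. Colombo, G. Mingione, Regularity for general functionals with double phase. \emph{Calc. Var. PDE} 57 (2018), Paper No. 62.

\bibitem{CM} M. Colombo, G. Mingione, Bounded minimisers of double phase variational integrals. \emph{Arch. Ration. Mech. Anal.} 218 (2015), 219--273.

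\bibitem{DM20} C. De Filippis, G. Mingione, On the regularity of minima of non-autonomous functionals. \emph{J. Geom. Anal.} 30 (2020), 1584--1626.

\bibitem{DM21} C. De Filippis, G. Mingione, Interpolative gap bounds for nonautonomous integrals. \emph{Anal. Math. Phys.} 11 (2021); arXiv:2103.00743.

\bibitem{DL} F. De Filippis, F. Leonetti, No Lavrentiev gap for some double phase integrals. \emph{Adv. Calc. Var.} 17 (2024), 165--194.

\bibitem{ELP} A. Esposito, F. Leonetti, P.~V. Petricca, Absence of Lavrentiev gap for non-autonomous functionals with $(p,q)$-growth. \emph{Adv. Nonlinear Anal.} 8 (2019), 73--78.

\bibitem{ELM} L. Esposito, F. Leonetti, G. Mingione, Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004), 5--55.

\bibitem{GI} A.~G. Grimaldi, E. Ipocoana, Regularity results for H\"older minimizers to functionals with non-standard growth. arXiv:2404.12053 (2024).

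\bibitem{HO} P. H\"ast\"o, J. Ok, Optimal approximation results for non-standard growth functionals in the super-dimensional case. arXiv:2611.15428 (2026).

\bibitem{KM} J. Kristensen, G. Mingione, The singular set of minima of integral functionals. \emph{Arch. Ration. Mech. Anal.} 180 (2006), 331--398.

\bibitem{M1} P. Marcellini, Regularity of minimizers of integrals of the calculus of variations with non standard growth conditions. \emph{Arch. Ration. Mech. Anal.} 105 (1989), 267--284.

\bibitem{M2} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions. \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{S} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{Z} V.~V. Zhikov, On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.} 3 (1995), 249--269.

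\end{thebibliography}

\end{document}
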